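\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\MV}{\mathbb{MV}}
\newcommand{\Lu}{\mathbb{L}_u}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\md}{\textrm{-mod}}

\title{A short proof of the Morita-equivalence between MV-algebras and abelian $\ell$-groups with strong unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, starting from the axioms, of the theorem of Caramello and Russo that MV-algebras and abelian $\ell$-groups with strong unit have equivalent classifying toposes. The positive cone of the group attached to an MV-algebra $A$ is presented as a monoid $M$ by generators and relations, and a single action of $M$ on $M\times A$ yields both cancellation and the lattice structure. The argument is constructive, so it runs unchanged in every Grothendieck topos. It does not assume Mundici's equivalence, and it needs no good sequences, subdirect representations or completeness theorems.
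\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the topos-theoretic form of Mundici's equivalence. Its purpose is to show that this form of the theorem follows from the axioms by a few elementary computations.

MV-algebras are the algebras of \L ukasiewicz logic. They are due to Chang \cite{Chang1}, who also showed that the totally ordered ones are intervals in totally ordered abelian groups \cite{Chang2}. Mundici \cite{Mundici} proved in 1986 that the unit interval functor $\Gamma$ is an equivalence from abelian $\ell$-groups with strong unit to MV-algebras. Caramello and Russo \cite{CR} then proved that this holds in every Grothendieck topos, naturally in the topos; that is, the two theories are Morita-equivalent.

Their proof builds Mundici's monoid of good sequences inside a topos. The laws of this monoid are checked in totally ordered structures, extended to all set-based models by the subdirect representation theorems of Chang and Birkhoff, and transferred to toposes by completeness theorems. They also indicate a second proof, which combines Mundici's theorem with the result of \cite{OCPT} that the theory of abelian $\ell$-groups with strong unit is of presheaf type.

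Mundici's theorem itself has several proofs. That of Dubuc and Poveda \cite{DP} avoids good sequences, but relies on Chang's theorem, on both subdirect representations and on the correspondence between prime ideals. Abbadini \cite{Abbadini} avoids the axiom of choice by developing the arithmetic of good sequences equationally, in the wider setting of lattice-ordered monoids.

Two other approaches are closer to ours, and we borrow from both. The monoid $M$ used below is the universal monoid of a partial addition. Ravindran \cite{Ravindran} studied it for effect algebras with the Riesz decomposition property, by means of common refinements of words (see also \cite{DvP,Wehrung}). The identity
\[
(c\ominus a)\ominus(b\ominus a)=(c\ominus b)\ominus(a\ominus b),
\]
and the idea of subtracting from a word one letter at a time, come from the work of Bosbach \cite{Bosbach} and Rump \cite{Rump}; they also appear as the cube condition and subword reversing in Dehornoy's work \cite{Dehornoy}. Rump extends subtraction to all pairs of words, forms a quotient called the self-similar closure, and derives Mundici's theorem from its structure theory.

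Our simplification is that one never has to describe when two words are equal in $M$, or to prove identities for the subtraction of one word from another. The displayed identity, for three elements of the MV-algebra $A$, says that
\[
(y,a)\cdot[b]=(y+[b\ominus a],\ a\ominus b)
\]
defines an action of $M$ on $M\times A$. The first coordinate of this action gives a left inverse to the addition of a generator, which is also its left adjoint. Such maps compose, so $M$ is cancellative and has joins. (Studying a presentation through an action is an old device, used by van der Waerden \cite{vdW} for free products.) As the argument makes no case distinctions, no further work is needed to pass from sets to toposes.

The paper is organized in the following way. Section \ref{s:notation} sets out our conventions. Section \ref{s:axioms} gives the axioms and derives the few consequences that we need. Section \ref{s:main} contains the proof of the Morita-equivalence. Section \ref{s:applications}, on which that proof does not depend, deduces two other descriptions of the inverse of $\Gamma$, including the one used in \cite{CR}. Section \ref{s:background} lists the standard facts about toposes that we use; they are the only results taken from the literature.

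\section{Terminology and notation}\label{s:notation}

Throughout, $\E$ is a Grothendieck topos. We argue in its internal language, so we speak of elements and maps as usual but use neither excluded middle nor choice (cf.\ section \ref{s:background}). We write:
\begin{itemize}
\item[-] $\MV$ for the theory of MV-algebras;
\item[-] $\Lu$ for the theory of abelian $\ell$-groups with strong unit;
\item[-] $\mathbb{T}\md(\E)$ for the category of models in $\E$ of a geometric theory $\mathbb T$;
\item[-] $\Set[\mathbb T]$ for the classifying topos of $\mathbb T$;
\item[-] $\wedge$ and $\vee$ for infimum and supremum;
\item[-] $x^+$ for $x\vee 0$, and $G^+$ for $\{x\in G\mid x\geq 0\}$, in an $\ell$-group $G$.
\end{itemize}

\section{Axiomatizations}\label{s:axioms}

\subsection{The theory $\MV$}

\begin{definition}
An \emph{MV-algebra} is a commutative monoid $(A,\oplus,0)$ with a unary operation $\neg$ such that, with $1:=\neg 0$ and $a\ominus b:=\neg(\neg a\oplus b)$, we have $\neg\neg a=a$, $a\oplus 1=1$ and
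\begin{equation}\label{eq:luk}
a\oplus(b\ominus a)=b\oplus(a\ominus b).
\end{equation}
\end{definition}

Taking $b=1$ in \eqref{eq:luk} gives $a\oplus\neg a=1$. Hence, by the definition of $\ominus$,
\begin{equation}\label{eq:basic}
a\ominus 0=a,\qquad a\ominus a=0\ominus a=a\ominus 1=0,\qquad (a\ominus b)\ominus c=a\ominus(b\oplus c).
\end{equation}
We write $a\leq b$ for $a\ominus b=0$, and $a\perp b$ for $a\leq\neg b$. The relation $a\perp b$ means $\neg a\oplus\neg b=1$, so it is symmetric. The following facts are standard (cf.\ \cite[Chapter 1]{CDM}).

\begin{lemma}\label{l:mv}
In an MV-algebra:
\begin{enumerate}[(i)]
\item $\leq$ is a partial order with bounds $0$ and $1$. We have $a\leq b$ if and only if $b=a\oplus c$ for some $c$, and one may then take $c=b\ominus a$.
\item $a\ominus b\leq a$, \ $a\ominus b\leq\neg b$, \ $a\ominus(a\ominus b)\leq b$ \ and \ $(a\oplus b)\ominus a\leq b$.
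\item If $a\perp b$ then $(a\oplus b)\ominus a=b$.
\item $(c\ominus a)\ominus(b\ominus a)=(c\ominus b)\ominus(a\ominus b)$. In particular, $c\leq b$ implies $c\ominus a\leq b\ominus a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a\leq b$, then \eqref{eq:luk} reads $a\oplus(b\ominus a)=b$; if also $b\leq a$, this gives $a=b$. Conversely, $a\ominus(a\oplus c)=0\ominus c=0$. Reflexivity and transitivity follow, and the bounds are given by \eqref{eq:basic}.

(ii) By \eqref{eq:basic}, $a\ominus b\leq c$ is equivalent to $a\leq b\oplus c$. The four claims thus become $a\leq b\oplus a$, $a\leq 1$, $a\leq(a\ominus b)\oplus b$ and $a\oplus b\leq a\oplus b$. These hold by (i) and \eqref{eq:luk}.

(iii) As $a\leq\neg b$, part (i) gives $\neg b=a\oplus(\neg b\ominus a)=a\oplus\neg(a\oplus b)$. Now apply $\neg$.

(iv) Subtract each side of \eqref{eq:luk} from $c$ and use \eqref{eq:basic}.
\end{proof}

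\subsection{The theory $\Lu$}

\begin{definition}
An \emph{abelian $\ell$-group with strong unit} is an abelian group $G$ with a translation-invariant lattice order and an element $u\geq 0$ satisfying the geometric sequent
\[
x\geq 0\ \vdash_x\ \bigvee_{n\in\mathbb N}x\leq nu.
\]
Homomorphisms preserve the group operations, $\wedge$, $\vee$ and $u$.
\end{definition}

Translations are order automorphisms and $x\mapsto -x$ reverses the order. So $+$ distributes over $\wedge$ and $\vee$, and $-$ interchanges them. In particular,
\begin{gather}
x=(x\wedge u)+(x-u)^+,\label{eq:split}\\
((x\wedge u)+y)\wedge u=(x+y)\wedge u\qquad\text{for } y\geq 0.\label{eq:trunc}
\end{gather}

\section{Mundici's equivalence in a topos}\label{s:main}

We define a functor in each direction, show that the two are quasi-inverse, and then observe that the equivalence is natural in $\E$.

\subsection{From models of $\Lu$ to models of $\MV$}

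For a model $G$ of $\Lu$ in $\E$, let
\[
\Gamma(G)=\{a\in G\mid 0\leq a\leq u\},\qquad a\oplus b=(a+b)\wedge u,\qquad \neg a=u-a.
\]
By \eqref{eq:trunc}, both bracketings of $a\oplus b\oplus c$ equal $(a+b+c)\wedge u$. We have $a\ominus b=(a-b)^+$, so both sides of \eqref{eq:luk} equal $a\vee b$. The other axioms are immediate, and $\Gamma(G)$ is an MV-algebra. Its order is that of $G$, and $a\perp b$ means $a+b\leq u$. Restricting homomorphisms, we get a functor
\[
\Gamma_\E:\Lu\md(\E)\to\MV\md(\E).
\]

\subsection{From models of $\MV$ to models of $\Lu$}

Let $A$ be an MV-algebra in $\E$.

\begin{definition}
Let $M=M(A)$ be the monoid, written additively but not assumed commutative, with generators $[a]$ for $a\in A$ and relations
\begin{equation}\label{eq:rel}
[0]=0,\qquad [a]+[b]=[a\oplus b]\quad\text{whenever } a\perp b.
\end{equation}
We preorder $M$ by setting $x\leq y$ if $y=x+z$ for some $z$, and we put $u=[1]$.
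\end{definition}

Since $a\perp(b\ominus a)$ by Lemma \ref{l:mv}(ii), we have $[a]+[b\ominus a]=[a\oplus(b\ominus a)]$. Therefore
\begin{gather}
[a]+[b\ominus a]=[b]+[a\ominus b],\label{eq:swap}\\
[a]+[b\ominus a]=[b]\qquad\text{if } a\leq b.\label{eq:diff}
\end{gather}
In particular $a\mapsto[a]$ is monotone, and $[a]+[\neg a]=u$.

The relations \eqref{eq:rel} hold in $(A,\oplus,0)$. So there is a monoid homomorphism $\tau:M\to A$ with $\tau[a]=a$, and it is monotone by Lemma \ref{l:mv}(i).

\begin{lemma}\label{l:monoid}
The monoid $M$ is commutative, $x+y=0$ implies $x=0$, and $[\tau x]\leq x$ for all $x\in M$.
\end{lemma}

\begin{proof}
If $c\leq\neg b$, then $[c]$ commutes with $[b]$ by \eqref{eq:rel}. The same is true if $c\leq b$, because then $[b]=[c]+[b\ominus c]$ with $c\perp(b\ominus c)$. By \eqref{eq:diff} and Lemma \ref{l:mv}(ii), any generator
\[
[a]=[a\ominus b]+[a\ominus(a\ominus b)]
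\]
is a sum of one term of each kind, so it commutes with $[b]$.

If $x+y=0$ and $x=[a_1]+\dots+[a_n]$, then $a_i\leq\tau(x+y)=0$ for all $i$, so $x=0$.

The last claim follows by induction on $x$ from
\[
[a\oplus b]=[a]+[(a\oplus b)\ominus a]\leq[a]+[b].\qedhere
\]
\end{proof}

The next lemma is the main step. One may think of $(y,a)\in M\times A$ as savings $y$ together with a debt $a$. An income $b$ pays off as much of the debt as it can, and the rest is saved.

\begin{lemma}\label{l:action}
There is a right action of $M$ on $M\times A$ such that
\[
(y,a)\cdot[b]=(y+[b\ominus a],\ a\ominus b).
\]
If we write $(0,a)\cdot x=(r_a(x),s_a(x))$, then the map $r_a:M\to M$ is monotone and
\begin{equation}\label{eq:r}
r_a([a]+x)=x,\qquad [a]+r_a(x)=x+[s_a(x)].
\end{equation}
\end{lemma}

\begin{proof}
We check the relations \eqref{eq:rel}. By \eqref{eq:basic}, $[0]$ acts as the identity. Let $b\perp c$ and $d=b\oplus c$, so that $b\leq d$ and $c=d\ominus b$ by Lemma \ref{l:mv}(i) and (iii). Then
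\begin{align*}
((y,a)\cdot[b])\cdot[c]
&=\bigl(y+[b\ominus a]+[(d\ominus b)\ominus(a\ominus b)],\ (a\ominus b)\ominus c\bigr)\\
&=\bigl(y+[b\ominus a]+[(d\ominus a)\ominus(b\ominus a)],\ a\ominus d\bigr)\\
&=\bigl(y+[d\ominus a],\ a\ominus d\bigr)\ =\ (y,a)\cdot[d].
\end{align*}
The second equality uses Lemma \ref{l:mv}(iv) and \eqref{eq:basic}. The third uses \eqref{eq:diff}, which applies because $b\ominus a\leq d\ominus a$. So the action exists.

Acting by a generator only adds to the first coordinate, so $r_a$ is monotone. We have $(0,a)\cdot[a]=(0,0)$ and $(y,0)\cdot[b]=(y+[b],0)$, which gives the first equation in \eqref{eq:r}. The second holds for $x=0$. Suppose it holds for $x$, and put $(y,c)=(0,a)\cdot x$. By \eqref{eq:swap},
\[
[a]+y+[b\ominus c]=x+[c]+[b\ominus c]=x+[b]+[c\ominus b],
\]
which is the same equation for $x+[b]$.
\end{proof}

\begin{pro}\label{p:cone}
The monoid $M$ is cancellative, and $\leq$ is a partial order on it with binary joins. Explicitly, if $y=[a_1]+\dots+[a_n]$ then
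\begin{equation}\label{eq:join}
x\vee y=y+r_{a_n}\cdots r_{a_1}(x).
\end{equation}
Moreover, every $x\leq u$ has the form $[a]$.
\end{pro}

\begin{proof}
Put $r=r_{a_n}\circ\dots\circ r_{a_1}$. This map is monotone, and applying \eqref{eq:r} $n$ times gives
\[
r(y+z)=z,\qquad x\leq y+r(x)\qquad\text{for all } x,z\in M.
\]
The first formula shows that $y$ can be cancelled. Antisymmetry follows: if $x+z+w=x$ then $z+w=0$, so $z=0$ by Lemma \ref{l:monoid}. The second formula shows that $y+r(x)$ is an upper bound of $x$ and $y$. Any upper bound has the form $y+z$ with $x\leq y+z$, and then $r(x)\leq r(y+z)=z$. This proves \eqref{eq:join}.

If $x\leq u$, then $r_1(x)\leq r_1(u)=0$. So \eqref{eq:r} gives $x+[c]=u=[\neg c]+[c]$ for $c=s_1(x)$, whence $x=[\neg c]$.
\end{proof}

Let $L(A)$ be the group of differences of $M$. It contains $M$, by cancellation, and we order it by setting $x\leq y$ if $y-x\in M$. This is a translation-invariant partial order which extends that of $M$.

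\begin{pro}
The assignment $A\mapsto(L(A),u)$ defines a functor
\[
L_\E:\MV\md(\E)\to\Lu\md(\E).
\]
\end{pro}

\begin{proof}
An upper bound of an element of $M$ lies in $M$, so joins in $M$ are joins in $L(A)$. Any two elements of $L(A)$ are carried into $M$ by a common translation. Hence all binary joins exist, and so do the meets $x\wedge y=-((-x)\vee(-y))$. A sum of $n$ generators is at most $nu$, so $u$ is a strong unit.

A homomorphism $h:A\to B$ respects \eqref{eq:rel}. It therefore induces, functorially, a group homomorphism $L(h)$ with $[a]\mapsto[h(a)]$, and this preserves $u$. The action is defined in terms of $\ominus$, which $h$ preserves, so $L(h)(r_a(x))=r_{h(a)}(L(h)(x))$ for $x\in M$. By \eqref{eq:join}, $L(h)$ preserves joins in $M$. By translation and negation, it preserves all binary joins and meets.
\end{proof}

\subsection{Morita-equivalence}

\begin{pro}\label{p:unit}
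The map $\eta:A\to\Gamma(L(A))$, $a\mapsto[a]$, is an isomorphism of MV-algebras, natural in $A$.
\end{pro}

\begin{proof}
The map is injective because $\tau[a]=a$, and surjective by Proposition \ref{p:cone}. It preserves $0$, and it preserves $\neg$ because $[a]+[\neg a]=u$. For $x\in M$, write $x\wedge u=[c]$. Then $c\leq\tau x$, so Lemma \ref{l:monoid} gives $[c]\leq[\tau x]\leq x\wedge u$. Thus $x\wedge u=[\tau x]$, and the case $x=[a]+[b]$ says that $\eta$ preserves $\oplus$. Naturality holds by the definition of $L(h)$.
\end{proof}

\begin{pro}\label{p:counit}
For every model $G$ of $\Lu$ in $\E$ there is an isomorphism $\varepsilon:L(\Gamma(G))\to G$ with $\varepsilon[a]=a$, natural in $G$.
\end{pro}

\begin{proof}
Let $M=M(\Gamma(G))$. The relations \eqref{eq:rel} hold in $G$, so $\varepsilon$ exists as a group homomorphism. It preserves $u$, maps $M$ into $G^+$, and is natural, as one sees on generators. It suffices to show that it is surjective and reflects the order, for it is then an order isomorphism and preserves $\wedge$ and $\vee$.

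If $0\leq g\leq(n+1)u$, then \eqref{eq:split} writes $g$ as the sum of an element of $\Gamma(G)$ and an element between $0$ and $nu$. By induction on $n$ and the strong unit axiom, $\varepsilon(M)=G^+$. As $g=g^+-(-g)^+$ for all $g\in G$, the map $\varepsilon$ is surjective.

Since elements of $L(\Gamma(G))$ are differences of elements of $M$, it remains to show that $\varepsilon y\leq\varepsilon x$ implies $y\leq x$ for $x,y\in M$. We use induction on $y$, for all $x$ at once; the case $y=0$ is trivial. Note that $\tau x=\varepsilon x\wedge u$, by \eqref{eq:trunc}. So if $\varepsilon([a]+y)\leq\varepsilon x$, then $a\leq\tau x$, and $[a]\leq[\tau x]\leq x$. Write $x=[a]+x'$ with $x'\in M$. Then $\varepsilon y\leq\varepsilon x'$, so $y\leq x'$ by the induction hypothesis, and $[a]+y\leq x$.
\end{proof}

Thus $\Gamma_\E$ and $L_\E$ are quasi-inverse. Now let $f:\F\to\E$ be a geometric morphism. The subobject $\Gamma_\E(G)$ of $G$ is defined by a finite limit, and its operations are restrictions of terms of $\Lu$. As $f^*$ preserves finite limits, $f^*\Gamma_\E(G)$ and $\Gamma_\F(f^*G)$ are the same subobject of $f^*G$, with the same operations. The resulting isomorphisms $f^*\Gamma_\E\cong\Gamma_\F f^*$ are natural and coherent, because an isomorphism of subobjects is unique. Passing to quasi-inverses gives $f^*L_\E\cong L_\F f^*$. This completes the proof of the main theorem.

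\begin{theorem}[Caramello--Russo]\label{main}
For every Grothendieck topos $\E$, the functors $\Gamma_\E$ and $L_\E$ form an equivalence
\[
\Lu\md(\E)\simeq\MV\md(\E),
\]
natural in $\E$. Hence $\MV$ and $\Lu$ are Morita-equivalent, and $\Set[\MV]\simeq\Set[\Lu]$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(a)]
\item The case $\E=\Set$ is Mundici's theorem.
\item Propositions \ref{p:unit} and \ref{p:counit} hold, with the same proofs, in any elementary topos with a natural numbers object $N$, if the strong unit axiom is read with the quantifier $\exists n\in N$.
\end{enumerate}
\end{remarks}

\section{Applications}\label{s:applications}

We deduce two further descriptions of $L(A)$, both valid in $\E$. As usual we put $a\odot b=\neg(\neg a\oplus\neg b)$; in $\Gamma(G)$ this is $(a+b-u)^+$.

\subsection{A presentation of the group}

At the end of \cite{DP}, Dubuc and Poveda suggest the following presentation (with $[0]=0$ left implicit). They ask for a proof without prime ideals that it gives the required $\ell$-group.

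\begin{cor}
As an abelian group, $L(A)$ is presented by the generators $[a]$, $a\in A$, and the relations $[0]=0$ and $[a]+[b]=[a\oplus b]+[a\odot b]$.
\end{cor}

\begin{proof}
By construction, $L(A)$ is the abelian group presented by \eqref{eq:rel}. The new relations imply \eqref{eq:rel}, since $a\perp b$ means $a\odot b=0$. Conversely, they hold in $L(A)$ by Proposition \ref{p:unit} and \eqref{eq:split}.
\end{proof}

\subsection{Recovering good sequences}

A \emph{good sequence} in an MV-algebra is an eventually zero sequence $(a_1,a_2,\dots)$ with $a_i\oplus a_{i+1}=a_i$ for all $i$. In \cite{CR}, following Mundici, the inverse of $\Gamma_\E$ is the group of differences of the good sequences, with componentwise lattice operations and the sum \eqref{eq:sum} below. The next proposition, applied to $G=L(A)$, shows that this construction is well defined and naturally isomorphic to ours. Theorem \ref{main} therefore also holds for the very pair of functors considered in \cite{CR}.

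We first recall why an abelian $\ell$-group is a distributive lattice. Let $z=x\vee y$ and $m=(x\wedge w)\vee(y\wedge w)$. From $z\wedge w\leq(x\wedge w)+(z-x)$ and its analogue for $y$ we get $(z\wedge w)-m\leq(z-x)\wedge(z-y)=0$, so $z\wedge w=m$.

Let $G$ be a model of $\Lu$. By distributivity, the map $t(z):=z^+\wedge u=(z\wedge u)^+$ preserves $\wedge$ and $\vee$. For $x\in G^+$ and $i\geq 0$ put $x_i=t(x-(i-1)u)$, so that $x_0=u$.

\begin{pro}
The map $x\mapsto(x_1,x_2,\dots)$ is a bijection, natural in $G$, from $G^+$ to the good sequences in $\Gamma(G)$. It sends $u$ to $(u,0,0,\dots)$, turns $\wedge$ and $\vee$ into the componentwise operations, and satisfies
\begin{equation}\label{eq:sum}
(x+y)_i=x_i\oplus(x_{i-1}\odot y_1)\oplus\dots\oplus(x_1\odot y_{i-1})\oplus y_i\qquad(i\geq 1).
\end{equation}
\end{pro}

\begin{proof}
Put $x'=(x-u)^+$. Then $x=x_1+x'$ and $x'_i=x_{i+1}$ for $i\geq 1$, and \eqref{eq:trunc} gives $x_1\oplus x_2=(x_1+x')\wedge u=x_1$. By induction on an $n$ with $x\leq nu$, the sequence $(x_1,x_2,\dots)$ is good and has sum $x$. Conversely, let $x$ be the sum of a good sequence $(a_1,\dots,a_n,0,\dots)$. Then $x_1=a_1\oplus\dots\oplus a_n=a_1$ and $x'=a_2+\dots+a_n$, so $x_i=a_i$ for all $i\geq 1$ by induction on $n$. The remaining claims, apart from \eqref{eq:sum}, are clear from the definition of $x_i$.

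Fix $i\geq 1$, and put $w=(i-1)u-x$ and $\varphi(p)=(p\wedge y)\vee w$. Let $p\leq q$ and $v=q\wedge y$. Then $\varphi(p)=(p\wedge v)\vee w$ and $\varphi(q)=v\vee\varphi(p)$, so
\begin{equation}\label{eq:phi}
\begin{split}
\varphi(q)-\varphi(p)&=\bigl((v-p)^+\wedge(v-w)\bigr)^+\\
&=\bigl((q-p)\wedge(y-p)\wedge(q-w)\wedge(y-w)\bigr)^+.
\end{split}
\end{equation}
Take $p=(j-1)u$ and $q=ju$ with $0\leq j\leq i$, and put $\alpha=(q-w)\wedge u$ and $\beta=(y-p)\wedge u$. The right-hand side of \eqref{eq:phi} is then $(\alpha+\beta-u)^+$. As $\alpha,\beta\leq u$, this equals $(\alpha^++\beta^+-u)^+=x_{i-j}\odot y_j$. Summing over $j$ and using \eqref{eq:phi} again, we obtain
\[
\sum_{j=0}^{i}x_{i-j}\odot y_j=\varphi(iu)-\varphi(-u)=\bigl((i+1)u\wedge(y+u)\wedge(x+u)\wedge(y-w)\bigr)^+.
\]
Now take the meet with $u$. The left-hand side becomes the right-hand side of \eqref{eq:sum}. On the right, the first three terms are at least $u$, so we are left with $t(y-w)=(x+y)_i$.
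\end{proof}

\section{Appendix: topos-theoretic background}\label{s:background}

The facts below can be found in \cite[Chapters VI and X]{MM} and \cite[Section A2.5 and Part D]{El}.

\subsection{The internal language}

Intuitionistic higher-order logic is sound in every topos. In particular one may form subobjects defined by formulae, objects of maps and quotients by equivalence relations. A relation which is provably functional defines an arrow, and a map which is provably injective and surjective is an isomorphism. For instance, the existence of binary joins in the partial order $L(A)$ yields the arrow $\vee:L(A)\times L(A)\to L(A)$; no choice of the words in \eqref{eq:join} is involved.

In a Grothendieck topos the natural numbers object is $N=\coprod_{n\in\mathbb N}1$. Consequently the formulae $\bigvee_{n\in\mathbb N}x\leq nu$ and $(\exists n\in N)\,x\leq nu$ have the same interpretation.

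\subsection{Presentations of monoids}

The free monoid on an object $A$ of $\E$ is $W=\coprod_{n\in\mathbb N}A^n$. Given a subobject of relations $R\rightarrowtail W\times W$, the quotient $M$ of $W$ by the least congruence containing $R$ has the usual universal property: homomorphisms from $M$ to a monoid $K$ correspond to maps $A\to K$ which respect $R$. The subobject $R$ need not be complemented. In Lemma \ref{l:action}, $K$ is the opposite of the monoid of endomaps of $M\times A$.

A subobject of $M$ which contains $0$ and is closed under $x\mapsto x+[a]$ contains the image of every $A^n$, so it is all of $M$. This is what we mean by induction on an element of $M$.

If $M$ is commutative and cancellative, its group of differences is the quotient of $M\times M$ which identifies $(x,y)$ with $(x',y')$ when $x+y'=x'+y$.

\subsection{Classifying toposes and Morita-equivalence}

Every geometric theory $\mathbb T$ has a classifying topos $\Set[\mathbb T]$. It is determined up to equivalence by the property that the category of geometric morphisms $\E\to\Set[\mathbb T]$ is equivalent to $\mathbb T\md(\E)$, naturally in the Grothendieck topos $\E$. Two theories are called \emph{Morita-equivalent} when their categories of models in $\E$ are equivalent naturally in $\E$. By the property just stated, this happens exactly when their classifying toposes are equivalent.

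\section{Conclusions and future directions}

The Morita-equivalence between $\MV$ and $\Lu$ comes down to the existence of the action in Lemma \ref{l:action}, which is a direct consequence of the axiom \eqref{eq:luk}. Cancellation, joins, the description of the unit interval and the preservation of joins by homomorphisms are all read off from this action. It would be natural to try the same method on the non-commutative structures treated in \cite{Bosbach,Rump}, with one action for each of the two subtractions.

\begin{thebibliography}{99}

\bibitem{Abbadini} M. Abbadini, Equivalence \`a la Mundici for commutative lattice-ordered monoids, \emph{Algebra Universalis} 82 (2021), article 45; arXiv:1907.11758.

\bibitem{Bosbach} B. Bosbach, Concerning cone algebras, \emph{Algebra Universalis} 15 (1982), 58--66.

\bibitem{OCPT} O. Caramello, Extensions of flat functors and theories of presheaf type, arXiv:1404.4610 (2014).

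\bibitem{CR} O. Caramello and A. C. Russo, The Morita-equivalence between MV-algebras and abelian $\ell$-groups with strong unit, arXiv:1312.1272.

\bibitem{Chang1} C. C. Chang, Algebraic analysis of many valued logics, \emph{Trans. Amer. Math. Soc.} 88 (1958), 467--490.

\bibitem{Chang2} C. C. Chang, A new proof of the completeness of the \L ukasiewicz axioms, \emph{Trans. Amer. Math. Soc.} 93 (1959), 74--80.

\bibitem{CDM} R. Cignoli, I. M. L. D'Ottaviano and D. Mundici, \emph{Algebraic Foundations of Many-Valued Reasoning}, Kluwer, 2000.

\bibitem{Dehornoy} P. Dehornoy, The subword reversing method, \emph{Internat. J. Algebra Comput.} 21 (2011), 71--118; arXiv:0912.4272.

\bibitem{DP} E. J. Dubuc and Y. A. Poveda, On the equivalence between MV-algebras and $l$-groups with strong unit, \emph{Studia Logica} 103 (2015), 807--814; arXiv:1408.1070.

\bibitem{DvP} A. Dvure\v{c}enskij and S. Pulmannov\'a, \emph{New Trends in Quantum Structures}, Kluwer, 2000.

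\bibitem{El} P. T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Vols. 1--2, Oxford University Press, 2002.

\bibitem{MM} S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{Mundici} D. Mundici, Interpretation of AF $C^*$-algebras in \L ukasiewicz sentential calculus, \emph{J. Funct. Anal.} 65 (1986), 15--63.

\bibitem{Ravindran} K. Ravindran, \emph{On a Structure Theory of Effect Algebras}, Ph.D. thesis, Kansas State University, 1996.

\bibitem{Rump} W. Rump, $L$-algebras, self-similarity, and $l$-groups, \emph{J. Algebra} 320 (2008), 2328--2348.

\bibitem{vdW} B. L. van der Waerden, Free products of groups, \emph{Amer. J. Math.} 70 (1948), 527--528.

\bibitem{Wehrung} F. Wehrung, \emph{Refinement Monoids, Equidecomposability Types, and Boolean Inverse Semigroups}, Lecture Notes in Mathematics 2188, Springer, 2017.

\end{thebibliography}

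\end{document}
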